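# Pairing strategies are asymptotically optimal in perfect matching and Hamiltonicity games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F$ be any family of perfect matchings of $K_{n,n}$, of perfect matchings of $K_n$, or of Hamilton cycles of $K_n$. We prove a removal theorem: if Breaker wins the Maker–Breaker game on $\mathcal F$, then after deleting a vanishing fraction of all such structures he wins by a pairing strategy. The largest density of a Breaker-win family therefore tends to $1-e^{-1/2}$, $1-e^{-1/4}$ and $1-e^{-1}$, respectively. The results extend to every fixed bias. We also settle both conjectures of Ranđelović on the strong transversal game.

## 1. Introduction

### Previous results

A *transversal* of the $n\times n$ grid is a set of $n$ cells with no two in a row or column, that is, a perfect matching of $K_{n,n}$. In the *strong game* on a family $\mathcal F$ of transversals, players X and O alternately claim cells, with X starting. The first to own a member of $\mathcal F$ wins.

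Answering a question of Erickson, Ranđelović [12] proved that X wins when $n\ge4$ and $\mathcal F$ consists of all transversals. He then asked how many transversals are needed. Let $f(n)$ be the least size of a family on which X wins. Let $g(n)$ be the least number such that X wins on every family of at least that size. The best known bounds, from [12], are
$$2^{n-1}\le f(n)\le n^{O(1)}\frac{n!}{2^n},\qquad (n-2)!<g(n)\le n!-(n!)^{1/4-O(1/n)}.$$
The first inequality is the Erdős–Selfridge theorem [7]. Ranđelović also constructed a Maker-win family of size $O(3^n)$ for the Maker–Breaker version. He conjectured that $f(n)$ is at most exponential and that $g(n)=o(n!)$. Guan [8], who independently proved the first-player win on the full family, lists these questions as open.

In the $(1:b)$ *Maker–Breaker game* on a family $\mathcal F$ of subsets of a board $V$, Maker claims one free element per move and Breaker claims $b$. Maker wins if she owns a member of $\mathcal F$. Unless stated otherwise, Breaker moves first.

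Breaker's simplest defence goes back to Hales and Jewett [9]. A *$b$-pairing* is a graph $P$ on vertex set $V$ with maximum degree at most $b$. A subset of $V$ is *covered* by $P$ if it contains an edge of $P$, and is *$P$-free* otherwise. If Breaker answers each move by claiming its free neighbours, Maker's set stays $P$-free, whoever starts. In general pairing is far from optimal; see Beck [2].

### New results

We show that in three classical games, pairing is essentially Breaker's only defence. Let $\mathcal A_n$ be one of the following families, played on the edge set of the host graph.

| $\mathcal A_n$ | $\kappa$ |
|---|---|
| perfect matchings of $K_{n,n}$ | $1/2$ |
| perfect matchings of $K_n$, $n$ even | $1/4$ |
| Hamilton cycles of $K_n$ | $1$ |

**Theorem 1 (removal theorem).** For every integer $b\ge1$ and every $\varepsilon>0$ there is $K$ such that, for large $n$, every $\mathcal F\subseteq\mathcal A_n$ satisfies at least one of the following.

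1. Maker wins the $(1:b)$ game on $\mathcal F$ within $Kn$ moves.
2. Some $b$-pairing covers all but at most $\varepsilon|\mathcal A_n|$ members of $\mathcal F$.

**Theorem 2 (sharp density threshold).** For fixed $b$, and whoever starts, the largest subfamily of $\mathcal A_n$ on which Breaker wins the $(1:b)$ game has size
$$\bigl(1-e^{-b\kappa}+o(1)\bigr)|\mathcal A_n|.$$

**Theorem 3 (the strong game).** There is an absolute constant $c>0$ such that, for large $n$,
$$\bigl(1-e^{-1/2}-o(1)\bigr)n!\le g(n)\le(1-c)\,n!.$$
Moreover, $f(n)=O(n^22^n)$.

Thus Ranđelović's first conjecture holds with the optimal base: $f(n)^{1/n}\to2$. His second conjecture is false, and both $g(n)$ and $n!-g(n)$ have order $n!$. The counterexample is simple: by pairing $(i,j)$ with $(j,i)$, player O blocks every permutation with a 2-cycle. The main work is to show that no Breaker strategy does asymptotically better. We do not determine the limit of $g(n)/n!$ in the strong game, or whether $f(n)=O(2^n)$.

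The exceptional members in Theorem 1 are necessary. Breaker wins on any $n^3$ transversals, for large $n$, by [7]. However, there are only $e^{O(n^2\log n)}$ 1-pairings, and each covers $n^3$ independent random transversals with probability at most $0.4^{n^3}$, by Lemma 6 below.

Theorem 1 follows from a statement that involves no winning sets. An *$(n,C)$-system* consists of a set $V$ with $n^2/C\le|V|\le Cn^2$ and a list $L_1,\dots,L_m$ of $n$-element subsets of $V$, repetitions allowed. We require that $m\le Cn$ and that each element lies in $L_i$ for at most $C$ indices $i$. Its *sample* is $W=\{w_1,\dots,w_m\}$, where the $w_i\in L_i$ are independent and uniform.

**Theorem 4.** For all positive integers $b,C$ and every $\varepsilon>0$ there is $K$ such that the following holds for large $n$. Take any $(n,C)$-system and any deterministic Breaker strategy in the $(1:b)$ game on $V$. Then there is a $b$-pairing $P$ such that, with probability at least $1-\varepsilon$, each $P$-free subset of $W$ can be claimed by Maker within $Kn$ moves against this strategy.

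As in Bednarska and Łuczak [3], we fix Breaker's strategy and play randomly against it. Our Maker also uses her knowledge of the strategy to look ahead. She first makes an opening after which no single element has much influence on what she can claim. She then finds a position where the set of pairs that Breaker can keep separated has essentially stopped growing. These pairs form $P$. From that position she can claim almost every $P$-free sample that is still available, and the opening lets us remove the condition of availability.

## 2. Proof of Theorem 4

Put
$$\eta=\tfrac12\varepsilon e^{-bC^2},\qquad \Lambda=2bC^2,\qquad Q=e^{5\Lambda}.$$
Choose a positive integer $R$, and then $\delta>0$, so that
$$Q2^{-R}\le\eta/2,\qquad 26bC^3QR^2(4\Lambda)^R\sqrt\delta\le\eta/2. \tag{1}$$
Let $J=\lceil bC/\delta\rceil+1$ and $K=3C(R+2)^J$. Implicit constants in this section may depend on all these parameters.

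A *position* $\pi$ is an initial segment of a play in which Breaker follows his strategy and Maker is to move. Its *length* is the number of moves Maker has made. Write $M(\pi)$ and $B(\pi)$ for the two players' sets. For a free element $x$, let $\varphi_\pi(x)$ be the set of $b$ elements with which Breaker answers $x$, and let $\pi x$ be the resulting position. A position of length at most $Kn$ has only $O(n)$ occupied elements.

### Step 1. The opening

Let $\mathcal D(\pi)$ be the family of sets contained in $M(\pi')$ for some extension $\pi'$ of $\pi$ of total length at most $Kn$. This family is closed under taking subsets, and it can only shrink as $\pi$ is extended.

Start from the initial position. As long as some move decreases $\mathbb P(W\in\mathcal D(\pi))$ by more than $n^{-1/2}$, make such a move. This ends at a position $\pi_0$ of length at most $\sqrt n$. Put $\mathcal D=\mathcal D(\pi_0)$. Then
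$$\mathbb P\bigl(W\in\mathcal D,\ W\cup\{x\}\notin\mathcal D\bigr)\le n^{-1/2}\qquad\text{for all }x\notin B(\pi_0). \tag{2}$$
This is trivial for $x\in M(\pi_0)$. For free $x$, it holds because $W\in\mathcal D(\pi_0x)$ implies $W\cup\{x\}\in\mathcal D$.

### Step 2. The pairing

Call an index $i$ *heavy* in $\pi$ if $|L_i\cap B(\pi)|\ge n/4$. A position of length at most $Kn$ has $O(1)$ heavy indices.

From $\pi_0$ onwards, Maker plays in *turns*. A turn consists of one or two moves of her choice, followed by *repair moves*: while she owns fewer than $n/\log n$ elements of $L_i$ for some heavy $i$, she claims a free element of such an $L_i$, chosen by a fixed rule. Breaker answers every move as usual.

A play of length at most $Kn$ contains only $O(n/\log n)$ repair moves in total. Repair is always possible. Indeed, no index is heavy in $\pi_0$, so an index needing repair was not heavy when the current turn began. Its set therefore has at most $n/4+o(n)$ occupied elements.

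Put $\ell_j=Cn(R+2)^{J-j}$ for $0\le j\le J$. Any sequence of at most $\ell_0$ turns from $\pi_0$ gives a position of length at most $2\ell_0+o(n)\le Kn$. All sequences of turns below respect this limit.

For $\ell\ge1$, let $\Gamma(\pi,\ell)$ be the set of pairs of free elements such that no sequence of at most $\ell$ turns from $\pi$ gives Maker both. If $\{x,y\}$ is such a pair, then $y\in\varphi_\pi(x)$. Hence $\Gamma(\pi,\ell)$ is a $b$-pairing, and it has at most $bCn^2/2$ edges.

Suppose that $j<J$ and that $\pi_j$ has been reached from $\pi_0$ in at most $\ell_0-\ell_j$ turns. Look for a position $\pi$, reachable from $\pi_j$ in at most $(R+1)\ell_{j+1}=\ell_j-\ell_{j+1}$ turns, with
$$|\Gamma(\pi,\ell_{j+1})\setminus\Gamma(\pi_j,\ell_j)|>\delta n^2.$$
If there is one, call it $\pi_{j+1}$. Every edge of $\Gamma(\pi_j,\ell_j)$ whose ends are still free belongs to $\Gamma(\pi_{j+1},\ell_{j+1})$. So only $O(n)$ edges are lost, and the number of edges grows by at least $\delta n^2/2$.

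This can happen at most $bC/\delta<J$ times, so the process stops at some $j<J$. Set
$$\pi^*=\pi_j,\qquad P=\Gamma(\pi_j,\ell_j),\qquad \ell=\ell_{j+1}\ge m.$$
The edges of $P$ join elements that are free in $\pi^*$, and
$$|\Gamma(\pi,\ell)\setminus P|\le\delta n^2\quad\text{for all $\pi$ reachable from $\pi^*$ in at most $(R+1)\ell$ turns.} \tag{3}$$

### Step 3. Claiming an available sample

Put $L_i'=L_i\cap M(\pi^*)$ if $i$ is heavy in $\pi^*$, and $L_i'=L_i\setminus B(\pi^*)$ otherwise. Let $\mu_i$ be the uniform distribution on $L_i'$. Let $W'=\{w_1',\dots,w_m'\}$, where the $w_i'\sim\mu_i$ are independent.

Let $I_0$ be the set of indices that are not heavy in $\pi^*$. With $p=2C/n$, we have
$$\sum_{i\in I_0}\mu_i(x)\le p\qquad\text{for all }x\in V. \tag{4}$$
Write $q=bp$, so that $qm\le\Lambda$.

**Lemma 5.** $\mathbb P(W'\text{ is $P$-free and }W'\notin\mathcal D)\le\eta+o(1)$.

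*Proof.* Maker already owns $w_i'$ for $i\notin I_0$. To claim the rest, she runs the following procedure. Its *state* is a pair $(\pi,I)$, initially $(\pi^*,I_0)$. Each $i\in I$ carries a *pending value* $z_i$, initially $w_i'$.

While $I\neq\varnothing$, choose $i\in I$ uniformly at random and put $x=z_i$.

- **Type A.** If $x$ is occupied, delete $i$ from $I$. If $x$ is free and $\varphi_\pi(x)$ contains no pending value, play the turn $(x)$ and delete $i$.

Otherwise, let $j\in I$ be least such that $y=z_j\in\varphi_\pi(x)$.

- **Type B.** If $x\notin\varphi_\pi(y)$, play the turn $(y,x)$ and delete $i$ and $j$.
- **Type C.** If $x\in\varphi_\pi(y)$, *postpone* the pair $(x,y)$. Replace $z_i,z_j$ by fresh independent samples from $\mu_i,\mu_j$. The state does not change.

The purpose of resampling is to leave no trace of a postponed pair in the play.

**Weights.** The *record* of an iteration is $(i,x)$ for type A, and $(i,x,j,y)$ for types B and C. At a state $(\pi,I)$, call the following records *admissible*:

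- all $(i,x)$ with $i\in I$ and $x\in L_i'$;
- all $(i,x,j,y)$ with distinct $i,j\in I$, with $x\in L_i'$ free, and with $y\in L_j'\cap\varphi_\pi(x)$.

Give them weights $\mu_i(x)/|I|$ and $\mu_i(x)\mu_j(y)/|I|$, respectively. An admissible record determines its type and the next state, without reference to pending values. At each state, the type A weights sum to $1$. By (4), all other weights sum to at most $q$.

A *transcript* is a sequence of successively admissible records starting from $(\pi^*,I_0)$. It is *complete* if it ends with $I=\varnothing$. Its weight $\omega$ is the product of the weights of its records.

Imagine an infinite stack of independent samples for each index. Every recorded sample is then discarded, so a transcript $\tau$ prescribes the values of distinct stack entries, together with the random choices of indices. The entries pending after $\tau$ are not among those prescribed. Consequently, for every $u\in V$,
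$$\mathbb P(\text{the run begins with }\tau)\le\omega(\tau), \tag{5}$$
$$\mathbb P(\text{the run begins with $\tau$, and $u$ is then pending})\le p\,\omega(\tau). \tag{6}$$

The sequences of $k$ consecutive type C records at a given state have total weight at most $q^k$. Every other record decreases $|I|$. Hence the run terminates almost surely. If $N(\tau)$ is the number of records of types B and C, then for large $n$,
$$\sum_{\tau\text{ complete}}2^{N(\tau)}\omega(\tau)\le\Bigl(\frac{1+2q}{1-2q}\Bigr)^m\le e^{5qm}\le Q. \tag{7}$$
By (1), more than $R$ pairs are postponed with probability at most $\eta/2$.

**Accidents.** An *accident* occurs if, in some iteration, Breaker claims an element that is pending at the end of that iteration. His immediate reply in a type A iteration cannot cause one. So only his replies to type B moves and to repair moves matter. A transcript $\tau$ determines these replies, and they contain at most $2bN(\tau)+O(n/\log n)$ elements.

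Apply (6) to each such element, at the iteration in which it is claimed. The complete extensions of any transcript have total weight at least its own weight, as one sees by using type A records only. Therefore
$$\mathbb P(\text{accident})\le p\sum_{\tau\text{ complete}}\omega(\tau)\bigl(2bN(\tau)+O(n/\log n)\bigr)=o(1).$$
If there is no accident, then at the end of the run each element of $W'$ belongs to Maker or to a postponed pair.

**Postponed pairs are spread out.** Deleting all type C records from a complete transcript gives another complete transcript, its *skeleton*. By (7), the skeletons have total weight at most $Q$.

Fix a skeleton. A *loop* is one of its at most $m$ nonterminal states, together with a type C record admissible there. A complete transcript is determined by its skeleton and its ordered list of loops, and its weight is the product of their weights. The loops of a fixed skeleton have total weight at most $qm\le\Lambda$.

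We claim that, for every $Z\subseteq V$ with $|Z|\le3\delta n^2$,
$$\text{the loops whose pair meets $Z$ have total weight at most }26bC^3\sqrt\delta. \tag{8}$$
At most $\sqrt\delta\,n$ of the states have $|I|\le\sqrt\delta\,n$. They contribute at most $q\sqrt\delta\,n=2bC\sqrt\delta$.

At any other state, the loops with a given ordered pair $(x,y)$ have total weight at most $p^2/(\sqrt\delta\,n)$. A loop satisfies both $y\in\varphi_\pi(x)$ and $x\in\varphi_\pi(y)$, so at most $2b|Z|$ of these ordered pairs meet $Z$. These states therefore contribute at most
$$m\cdot2b|Z|\cdot\frac{p^2}{\sqrt\delta\,n}\le24bC^3\sqrt\delta.$$
This proves (8).

**Collecting the postponed pairs.** Suppose that $W'$ is $P$-free and that $r\le R$ pairs were postponed. After the run, Maker treats these pairs in order. For each pair, a *request* specifies which of its two entries belong to $W'$. There are four possible requests.

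At the current position $\pi$, let $Z(\pi)$ consist of the occupied elements and the endpoints of edges of $\Gamma(\pi,\ell)\setminus P$. If the current pair meets $Z(\pi)$, declare failure.

Otherwise both entries are free. If both are requested, the pair is not in $P$, and hence not in $\Gamma(\pi,\ell)$. So in every case Maker can claim the requested entries in at most $\ell$ turns. She does so by a fixed rule depending only on the position, the pair and the request. Altogether she uses at most $m+R\ell\le(R+1)\ell$ turns from $\pi^*$. Thus (3) gives $|Z(\pi)|\le3\delta n^2$ throughout.

The position at which the $k$th pair is treated is determined by the skeleton, the first $k-1$ loops and the first $k-1$ requests. It does not depend on the $k$th loop. Sum (5) over the skeleton, the number $r$, the index $k$ of the failure, the requests and the loops. Using (8) for the $k$th loop and the bound $\Lambda$ for each other loop, we find that failure has probability at most
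$$Q\cdot R^2\cdot4^R\cdot\Lambda^R\cdot26bC^3\sqrt\delta\le\eta/2.$$
With no accident and no failure, Maker owns $W'$, so $W'\in\mathcal D$. This proves the lemma. ∎

### Step 4. Returning to the original sample

Couple the samples independently for each $i$. Put $w_i'=w_i$ if $w_i\in L_i'$, and otherwise draw $w_i'$ afresh from $\mu_i$. Let
$$a_i=\mathbb P(w_i\ne w_i')=1-|L_i'|/n.$$
There are $O(1)$ heavy indices, each with $|L_i'|\ge n/\log n$. The other indices have $a_i\le1/4$, and $|B(\pi^*)|=O(n)$. Hence
$$\sum_i a_i=O(1),\qquad \prod_i\frac n{|L_i'|}\le(\log n)^{O(1)}. \tag{9}$$

If $W$ is $P$-free and $W'$ is not, some $w_i'\ne w_i$ has a $P$-neighbour in $W'$. That neighbour is free in $\pi^*$, so it can come only from an index in $I_0$. By (4), this event has probability at most $bp\sum_i a_i=o(1)$.

Next we show that $\mathbb P(W'\in\mathcal D,\ W\notin\mathcal D)=o(1)$. Put
$$W^k=\{w_1,\dots,w_k,w_{k+1}',\dots,w_m'\}.$$
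If $W'\in\mathcal D$ and $W\notin\mathcal D$, then for some $k$ we have $W^{k-1}\in\mathcal D$ and $W^k\notin\mathcal D$. It follows that $w_k\notin L_k'$ and $W^{k-1}\cup\{w_k\}\notin\mathcal D$.

Condition on $w_k=x$, where $x\notin L_k'\cup B(\pi_0)$. The coordinates defining $W^{k-1}$ are then independent, and uniform on $L_i$ for $i<k$ and on $L_i'$ for $i\ge k$. By (9), their law has density at most $(\log n)^{O(1)}$ with respect to that of $(w_1,\dots,w_m)$. So (2) gives
$$\mathbb P(W'\in\mathcal D,\ W\notin\mathcal D)\le\mathbb P\bigl(W\cap B(\pi_0)\neq\varnothing\bigr)+\frac{(\log n)^{O(1)}}{\sqrt n}\sum_k a_k=o(1).$$
Here we used $|B(\pi_0)|=O(\sqrt n)$. Together with Lemma 5, these estimates yield
$$\mathbb P(W\text{ is $P$-free and }W\notin\mathcal D)\le\eta+o(1). \tag{10}$$

### Step 5. Passing to subsets

Call $w=(w_1,\dots,w_m)$ *bad* if some $P$-free subset of $W$ is not in $\mathcal D$. For bad $w$, fix a maximal such subset $A(w)$. Since $\mathcal D$ is closed under taking subsets, every element of $W\setminus A(w)$ has a $P$-neighbour in $A(w)$.

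Let $u$ be an independent copy of $w$. Form $\tilde w$ by replacing each $w_i\notin A(w)$ with $u_i$. Its underlying set $\tilde W$ contains $A(w)$, so $\tilde W\notin\mathcal D$.

Fix $z\in\prod_iL_i$, and let $N_z$ be the set of $P$-neighbours of its entries. Then $|N_z|\le bm$. If $\tilde w=z$, every replaced $w_i$ lies in $N_z$. Summing over the set of replaced indices gives
$$\mathbb P(w\text{ bad},\ \tilde w=z)\le n^{-m}\prod_i\Bigl(1+\frac{|L_i\cap N_z|}{n}\Bigr)\le e^{bC^2}\,\mathbb P(w=z).$$
By (10), the probability that $w$ is bad and $\tilde W$ is $P$-free is at most $\varepsilon/2+o(1)$.

If $\tilde W$ is not $P$-free, then for some $i$ both $w_i$ and $u_i$ have a $P$-neighbour in $\{w_j,u_j:j\ne i\}$. Given $w_i$ and $u_i$, this has probability $O(n^{-2})$ if they have no common neighbour, and $O(n^{-1})$ otherwise. They have a common neighbour with probability at most $b^2/n$. Summing over $i$ gives $O(1/n)$.

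Thus $\mathbb P(w\text{ bad})\le\varepsilon/2+o(1)$. Every member of $\mathcal D$ can be claimed within $Kn$ moves, so Theorem 4 follows. ∎

## 3. Proofs of Theorems 1 and 2

We use two published results. In each, every vertex independently selects a uniformly random set of incident edges of the stated size. With probability $1-o(1)$:

- in $K_{n,n}$, with two edges per vertex, the selected edges contain a perfect matching (Walkup [13]);
- in $K_n$, with three edges per vertex, the selected edges contain a Hamilton cycle (Bohman and Frieze [4]).

**Proof of Theorem 1.** For $K_{n,n}$, list the star at each vertex three times. This is an $(n,6)$-system. For $K_n$, list each star four times. This is an $(n-1,8)$-system.

With probability $1-o(1)$, every vertex samples at least two distinct edges in the first case, and at least three in the second. A Hamilton cycle of even length contains a perfect matching. So in all three games, $W$ contains a member of $\mathcal A_n$ with probability $1-o(1)$.

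Condition on this event, and choose such a member $A\subseteq W$ uniformly. The automorphism group of the host graph preserves the law of $W$ and acts transitively on $\mathcal A_n$. Hence $A$ is uniform on $\mathcal A_n$.

Take $K$ from Theorem 4, applied with $\varepsilon/2$. Suppose Maker cannot force a win within $Kn$ moves. Then Breaker has a deterministic strategy against which no member of $\mathcal F$ can be claimed within $Kn$ moves. For the pairing $P$ given by Theorem 4,
$$\mathbb P(A\in\mathcal F\text{ and $A$ is $P$-free})\le\varepsilon/2+o(1)\le\varepsilon.\qquad∎$$

Theorem 2 follows at once from Theorem 1 and the next lemma.

**Lemma 6.** The largest fraction of $\mathcal A_n$ covered by a $b$-pairing is $1-e^{-b\kappa}+o(1)$.

*Proof.* Let $A$ be uniform on $\mathcal A_n$. For fixed $j$, any $j$ given board elements lie in $A$ with probability $O(n^{-j})$. For perfect matchings, the probability is $(1+o(1))n^{-j}$ if they form a matching, and zero otherwise. For Hamilton cycles, it is $(1+o(1))2^tn^{-j}$ if they form $t$ vertex-disjoint paths.

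Let $Y$ count the pairs of a $b$-pairing $P$ contained in $A$. Since $P$ has at most $b|V|/2$ pairs, $\mathbb EY\le b\kappa+o(1)$. To compute the $k$th factorial moment of $Y$, split the $k$-tuples of distinct pairs into three classes.

- The pairs are mutually vertex-disjoint in the host graph. Their joint probability is then $1+o(1)$ times the product of their individual probabilities. This class contains all but $O(n^{2k-1})$ tuples.
- The pairs are disjoint as subsets of $V$, but two of them touch in the host graph. These tuples contribute $O(n^{2k-1}\cdot n^{-2k})=o(1)$.
- Two pairs share an element of $V$. If the pairs form a subgraph of $P$ with $t$ components, they contain at least $2t+1$ board elements. There are $O(n^{2t})$ such tuples, so they also contribute $o(1)$.

The $k$th factorial moment is therefore $(\mathbb EY)^k+o(1)$, uniformly in $P$. By the Bonferroni inequalities, $\mathbb P(Y=0)=e^{-\mathbb EY}+o(1)$. This proves the upper bound.

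For the lower bound, take a maximal $b$-pairing that joins only disjoint edges of the host graph. Any two board elements of $P$-degree less than $b$ either touch in the host graph or are already paired. So there are only $O(n)$ such elements, and $\mathbb EY=b\kappa+o(1)$. ∎

## 4. The bounds on $g(n)$

Player O can use a pairing in the strong game, so Lemma 6 gives the lower bound in Theorem 3.

For the upper bound, X must finish before O does. We show that O can obstruct X substantially only by wasting moves, which gives X time to use Theorem 1. The reserved column and the final double threat below come from [12].

Since $1-e^{-1/2}<1/2$, Theorem 1 and Lemma 6 give integers $K$ and $k_0\ge2$ with the following property.

> $(*)$ For $k\ge k_0$, Maker, moving second, wins within $Kk$ moves on any family containing at least half of the transversals of a $k\times k$ board.

Put $K_1=2K+k_0$, $s=4K_1+4$ and $c=e^{-2s}/20$. Suppose that the set $\mathcal G$ of transversals outside $\mathcal F$ has size at most $c\,n!$. The game is finite and has perfect information, so it suffices to beat each deterministic strategy of O. Fix one.

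**The first stage.** By averaging, X can start at a cell lying in at most $c(n-1)!$ members of $\mathcal G$. Transposing if necessary, we may assume that O replies in a different column. Call that column $j^*$.

During this stage, no two of X's cells share a row or column. The rows and columns he has not used form the *residual board*, whose size we denote by $k\times k$. Let $y$ be O's latest cell. Then X claims a uniformly random free residual cell in the following line:

1. the first residual column other than $j^*$, if $y$ is outside the residual board;
2. the column of $y$, if $y$ is residual and not in column $j^*$;
3. the row of $y$, if $y$ is residual and in column $j^*$.

After each of X's moves, the residual board is entirely free and includes column $j^*$. In cases 2 and 3, call O's move an *intrusion*. X has $k-1$ choices after an intrusion, and $k$ choices otherwise.

Call a move of O *wasted* if he already had a cell in its row or column. Let $t$ be the number of wasted moves so far. The stage ends immediately after a move of X if either $k=1$, or $k\ge k_0$ and $t\ge2Kk$.

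**Bounding the intrusions.** Assign to each move of O in this stage the cost $1/k$, using the current value of $k$. The wasted moves have total cost at most $K_1$. Indeed, those made with $k<k_0$ cost at most $k_0$ in total. If the last of the others is made at size $k'$, there are at most $2Kk'$ of them, each of cost at most $1/k'$.

Let $u$ count the residual rows in which O has no cell anywhere on the board. Then $0\le u/k\le1$. No move of O increases $u/k$, and an intrusion that is not wasted decreases it by exactly its cost.

After X's move, the expected value of this ratio is $u/k$ in case 1, and $u(k-2)/(k-1)^2\le u/k$ in case 2. In case 3 it rises by at most $1/k$, because $u\le k-1$. Case 3 follows only O's first move or a wasted move, so these rises sum to at most $K_1+1$.

It follows that the intrusions that are not wasted have expected total cost at most $K_1+2$. The total cost $S$ of all intrusions therefore satisfies $\mathbb ES\le2K_1+2$. By Markov's inequality,
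$$\mathbb P(S\le s)\ge1/2. \tag{11}$$

At the end of the stage, let $\sigma$ be a uniformly random transversal containing all of X's cells. A given transversal $\tau$ is consistent with at most one run, since it has exactly one cell in each prescribed line. Each intrusion multiplies the probability of that run by $k/(k-1)\le e^{2/k}$. Hence
$$\mathbb P(\sigma=\tau,\ S\le s)\le\frac{e^{2s}}{(n-1)!}. \tag{12}$$

**If the stage ends with $k\ge k_0$.** Suppose at least half of the completions of X's cells lie in $\mathcal F$. By $(*)$, X finishes within $n-k+Kk$ moves in total, treating O's moves outside the residual board as arbitrary moves inside it.

Either at least $t/2$ of O's moves repeated a row, or at least $t/2$ repeated a column. So O needs at least $n+t/2\ge n+Kk$ moves, and X wins first.

By (12), the probability that $S\le s$ and more than half of the completions lie in $\mathcal G$ is at most $2e^{2s}c=1/10$.

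**If the stage ends with $k=1$.** Now $t\le2Kk_0+k_0$, so O has $O(1)$ cells in each line. Let $(i^*,j^*)$ be the residual cell. Independently of the play, choose distinct columns $j_1,j_2$ uniformly, avoiding $j^*$ and the column of X's first move. Let $(i_1,j_1)$ and $(i_2,j_2)$ be X's cells in them.

With probability $1-O(1/n)$, the five cells
$$(i^*,j_1),\quad(i_1,j^*),\quad(i_2,j^*),\quad(i^*,j_2),\quad(i_1,j_2)$$
are free. Consider the four transversals obtained from $\sigma$ by applying the column permutations
$$\mathrm{id},\qquad(j^*\,j_1),\qquad(j^*\,j_2),\qquad(j^*\,j_1\,j_2).$$
Each operation is a bijection on the transversals through X's first cell. By (12), the probability that $S\le s$ and one of the four lies in $\mathcal G$ is at most $4e^{2s}c=1/5$.

Suppose the five cells are free and all four transversals lie in $\mathcal F$. Then O must block at $(i^*,j^*)$. Next X plays $(i^*,j_1)$, forcing O to block at $(i_1,j^*)$. Finally X plays $(i_2,j^*)$, threatening to win at both $(i^*,j_2)$ and $(i_1,j_2)$.

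O began this sequence with $n-2$ cells, at least one of them in column $j^*$, and both of his blocks lie in that column. Before each of his moves he therefore occupies at most $n-2$ columns, so he cannot win with that move. Hence X wins.

By (11), X wins with probability at least $1/2-1/10-1/5-o(1)>0$. This proves $g(n)\le\lceil(1-c)n!\rceil$, and decreasing $c$ gives the stated bound. ∎

## 5. The bound on $f(n)$

**Lemma 7.** There is $c'>0$ such that, for large $n$, Maker, moving second in the $(1:1)$ game on $K_{n,n}$, can claim a graph with at least $c'n!/2^n$ perfect matchings.

*Proof.* **A balancing strategy.** We use a discrepancy potential of the kind used in [1]. Let $\chi_x$ be $1$, $-1$ or $0$ according as the edge $x$ is Maker's, Breaker's or free. Consider the following edge sets $A$, with parameters $c_A,\lambda_A$:

- the $2n$ stars, with $c_A=1/n$ and $\lambda_A=n^{-1/2}$;
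- for each vertex set $U$ with $1\le|U|\le n$, the set of edges leaving $U$, with $c_A=e^{-|A|/32}$ and $\lambda_A=1/4$.

In the second case $|A|\ge n|U|/2$, so $\sum_Ac_A=2+o(1)$. Put
$$\Phi=\sum_Ac_A\Bigl(\prod_{x\in A}(1+\lambda_A\chi_x)+\prod_{x\in A}(1-\lambda_A\chi_x)\Bigr).$$
This function is affine in each $\chi_x$, and its mixed second derivatives are nonnegative. Maker always chooses a free $x$ minimizing $\partial_x\Phi$. If Breaker answers with $y$, then $\Phi$ changes by
$$\partial_x\Phi-\partial_y\Phi-\partial_x\partial_y\Phi\le0.$$
Breaker's first move and a possible unanswered last move each multiply $\Phi$ by at most $5/4$. So $\Phi\le7$ at the end.

Write $\chi(A)=\sum_{x\in A}\chi_x$. Since $1+z\ge e^{z-z^2}$ for $|z|\le1/2$,
$$\sum_Ac_A\exp\bigl(\lambda_A|\chi(A)|-\lambda_A^2|A|\bigr)\le7.$$
Let $M$ be Maker's final graph, and let $d=\lfloor n^2/2\rfloor/n$ be its average degree. The star terms give $\sum_{\text{stars}}e^{|\chi(A)|/\sqrt n}=O(n)$. Hence
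$$\sum_v(\deg v-d)^2=O(n^2),\qquad\max_v|\deg v-d|=O(\sqrt n\log n). \tag{13}$$
The cut terms give $|\chi(A)|\le3|A|/8+4\log7\le|A|/2$. So at least $n|U|/8$ edges of $M$ leave each set $U$ with $|U|\le n$.

The discrete Cheeger inequality [11] says that a graph with edge expansion $h$ and maximum degree $\Delta$ has Laplacian spectral gap at least $h^2/(2\Delta)$. Thus the Laplacian $L$ of $M$ has spectral gap at least $n/128$.

**A nearly uniform fractional matching.** Define $\beta(v)=d-\deg v$ on rows and $\beta(v)=\deg v-d$ on columns. These values sum to zero. By (13) and the spectral gap, there is $\psi$ with $L\psi=\beta$ and $\|\psi\|_2=O(1)$. Also
$$\deg(v)\,|\psi(v)|\le|\beta(v)|+\sqrt n\,\|\psi\|_2,$$
so $\|\psi\|_\infty=o(1)$.

For an edge of $M$ from row $i$ to column $j$, put $y_{ij}=\psi(i)-\psi(j)$ and $x_{ij}=(1+y_{ij})/d$. Put $x_{ij}=0$ off $M$. Then $x$ is doubly stochastic and positive on $M$. Moreover, $\sum y_{ij}=0$ and $\sum y_{ij}^2=\langle\psi,\beta\rangle=O(n)$. Its entropy satisfies
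$$H(x)=-\sum x_{ij}\log x_{ij}\ge n\log d-\frac1d\sum(y_{ij}+y_{ij}^2)=n\log(n/2)-O(1).$$

**Counting matchings.** We finish with a standard matrix-scaling argument (compare [10]). Let $x^*$ maximize $H$ among doubly stochastic matrices supported on $M$. It is positive on $M$, because $x$ is positive there and $-z\log z$ has infinite slope at zero. Lagrange multipliers give $x^*_{ij}=r_is_j$ on $M$.

Every perfect matching of $M$ therefore contributes $\prod_i r_i\prod_js_j=e^{-H(x^*)}$ to the permanent of $x^*$. By the Egorychev–Falikman theorem [5], every doubly stochastic $n\times n$ matrix has permanent at least $n!/n^n$. So $M$ has at least
$$e^{H(x^*)}\,n!/n^n\ge c'n!/2^n$$
perfect matchings. ∎

Following Erdős's argument for property B [6], choose $\lceil n^22^n/c'\rceil$ transversals independently and uniformly. A graph with at least $c'n!/2^n$ perfect matchings contains none of them with probability at most $e^{-n^2}$. There are only $2^{n^2}$ subgraphs of $K_{n,n}$. So some family of $O(n^22^n)$ transversals has a member in every such graph. By Lemma 7, Maker wins on this family moving second.

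Add a new row and column, and add the cell $(n+1,n+1)$ to every member. In the strong game, X starts by claiming that cell, after which O can never win. X then follows Maker's strategy. Hence $f(n+1)=O(n^22^n)$, which completes the proof of Theorem 3. ∎
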